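\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\begin{center}
{\LARGE\bf The exact low-energy spectrum of the 111\\[4pt]
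interface in the quantum XXZ model}\\[16pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We determine the asymptotics of the low-lying excitations above the diagonal
interface ground states of the spin 1/2 XXZ ferromagnet in every dimension
$d\ge2$. In a cylinder with cross-section $R\Omega$, the energy levels
multiplied by $R^2$ converge to those of free bosons with one-particle
Hamiltonian $-D\nabla^2$ on $\Omega$. The boundary condition is Dirichlet for
localized excitations and Neumann for a finite sample with fixed
magnetization. The constant $D$ is given by a variational formula. It is
strictly smaller than the value obtained from the phase Ansatz, and it is
comparable to $q^2$ uniformly in the anisotropy parameter $q$ and in the
filling of the interface. We also show that the gap of the full Hamiltonian of
a long cylinder is asymptotic to $\frac{q^2}{1+q^2}\lambda_1R^{-2}$, where
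$\lambda_1$ is the first positive Neumann eigenvalue of $\Omega$. Previously
the gaps were known up to constant factors.

\medskip\noindent{\small{\bf MSC numbers:} 82B10, 82B24, 82D40, 60K35}

\section{Introduction and main results}

A domain wall in a ferromagnet can be much softer than the domains it
separates. In an easy-axis magnet, turning a spin in the bulk costs a fixed
amount of energy, while long waves on a wall may cost arbitrarily little. In a
finite sample these waves set the lowest energy scale. We compute this scale,
with its constant, for the diagonal interface of the XXZ model.

For $x\in\Z^d$, $d\ge2$, let $l(x)=x^1+\dots+x^d$ be the \emph{level} of $x$.
A bond is a pair $b=(x,y)$ with $y=x+e_j$ for some $j$. For finite
$\Lambda\subset\Z^d$ the Hamiltonian is
$H_\Lambda=\sum_{(x,y)\subset\Lambda}h_{xy}$, with
\[
h_{xy}=\tfrac14-S^{(3)}_xS^{(3)}_y
-\Delta^{-1}\big(S^{(1)}_xS^{(1)}_y+S^{(2)}_xS^{(2)}_y\big)
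+\tfrac12\sqrt{1-\Delta^{-2}}\,\big(S^{(3)}_x-S^{(3)}_y\big).
\]
The spin is $1/2$ and $\Delta=(q+q^{-1})/2$ with $0<q<1$. The last term
cancels in the interior of $\Lambda$ and acts as a boundary field. If
$\Lambda$ is connected, there is one ground state for each number $n$ of down
spins, and it describes an interface orthogonal to $(1,\dots,1)$ \cite{ASW}.
In infinite volume the position of the interface is fixed by a chemical
potential $\mu\in\R$, and the excitations are gapless \cite{Mat}.

Let $\gamma_R$ be the least energy of an excitation localized in a circular
cylinder of radius $R$ in $\Z^3$. Bolina, Contucci, Nachtergaele and Starr
\cite{BCNS} rotated the spins by slowly varying phases and obtained
\begin{equation}\label{old}
\gamma_R\le100\,\frac{q^{2(1-\delta_\mu)}}{(1-q^2)R^2}\quad\text{for }R>70,
\qquad\delta_\mu=\operatorname{dist}(\mu,\Z).
\end{equation}
In \cite{BCNS2} they related the energies of such trial states to the
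Laplacian on the cross-section. The trial states do not span an invariant
subspace, so this does not identify the spectrum. Caputo and Martinelli
\cite{CM1} then proved that the gap of a finite cylinder of width $R$ lies
between $k^{-1}R^{-2}$ and $kR^{-2}$, uniformly in the height and the
magnetization, for an unspecified $k=k(q)$. They extended this to higher spin
in \cite{CM2}. To our knowledge these are the best earlier bounds. In the
setting of \eqref{old} we prove the following.

\medskip\noindent{\bf Main Result:}
{\em For all $q\in(0,1)$ and $\mu\in\R$,
\[
\lim_{R\to\infty}R^2\gamma_R=z_0^2\,D(q,\mu),\qquad
\frac{q^2}{1+q^2}\le D(q,\mu)\le Cq^2,
\]
where $z_0$ is the first zero of the Bessel function $J_0$, $D$ is defined by
\eqref{defD}, and $C$ is an absolute constant.}

\medskip
This is a special case of a result on all low-lying levels. Let $\Omega$ be a
bounded connected Lipschitz domain in the hyperplane orthogonal to
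$(1,\dots,1)$, and let $\Gamma_R$ be the discretization of $R\Omega$. We write
$\Gamma_R\times I$ for the cylinder with base $\Gamma_R$ and levels in an
integer interval $I$. Let $0=E_0^{\rm loc}(R)\le E_1^{\rm loc}(R)\le\cdots$ be
the min-max levels of the excitations of the infinite system that are
localized in $\Gamma_R\times\Z$. Let
$0=E_0(\Lambda,n)<E_1(\Lambda,n)\le\cdots$ be the eigenvalues of $H_\Lambda$
with $n$ down spins. Precise definitions are in Section~\ref{sec:states}.

Let $\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues of
$-\nabla^2$ on $\Omega$, with Dirichlet or Neumann boundary condition. Let
$0=\beta_0<\beta_1\le\cdots$ list, with multiplicity, the finite sums
$\sum_jn_j\lambda_j$ with integers $n_j\ge0$. In particular
$\beta_1=\lambda_1$.

\begin{theorem}[Low-lying spectrum]\label{thm:spec}
Let $d\ge2$, $q\in(0,1)$, $\mu\in\R$ and $k\ge0$.

(i) $\lim_{R\to\infty}R^2E_k^{\rm loc}(R)=D(q,\mu)\,\beta_k^{\rm Dir}$.

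(ii) Let $\Lambda_R=\Gamma_R\times I_R$, where $I_R\nearrow\Z$ at any rate.
Suppose that the chemical potential $\mu_R$ at which the expected number of
down spins in $\Lambda_R$ equals $n_R$ converges to $\mu$. Then
$\lim_{R\to\infty}R^2E_k(\Lambda_R,n_R)=D(q,\mu)\,\beta_k^{\rm Neu}$.
\end{theorem}

\begin{theorem}[Dependence on $q$ and $\mu$]\label{thm:D}
Let $\sigma^2=\sum_{l\in\Z}(q^{l-\mu}+q^{\mu-l})^{-2}$. Then
\[
\frac{q^2}{1+q^2}\le D(q,\mu)<D_0:=\frac{q^2}{(1-q^4)\sigma^2}\le\frac1{1+q^2},
\qquad D(q,\mu)\le C_d\,q^2 .
\]
Moreover, there are $c,C,R_0>0$, depending only on $d$ and $\Omega$, such that
\begin{equation}\label{unif}
c\,q^2R^{-2}\le E_1^{\rm loc}(R)\le C\,q^2R^{-2}
\qquad\text{for all $q$, $\mu$ and $R\ge R_0$}.
\end{equation}
\end{theorem}

The phase Ansatz of \cite{BCNS}, at small amplitude, gives the coefficient
$D_0$. It is therefore never asymptotically optimal. For $\mu\notin\Z$ it is
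too large by a factor of order $q^{-2\delta_\mu}$ as $q\to0$, so the
dependence of the exponent in \eqref{old} on the filling comes from the trial
state. The divergence of \eqref{old} as $q\to1$ is also absent from the true
energy, since $D\to1/2$.

If the magnetization is not prescribed, the constant is explicit.

\begin{theorem}[Gap of the full Hamiltonian]\label{thm:gap}
Let $\Lambda_R=\Gamma_R\times I_R$, where $|I_R|\to\infty$ at any rate. The
smallest positive eigenvalue of $H_{\Lambda_R}$ satisfies
\[
\lim_{R\to\infty}R^2\gap(H_{\Lambda_R})=\frac{q^2}{1+q^2}\,\lambda_1^{\rm Neu}.
\]
\end{theorem}

We do not obtain a closed expression for $D(q,\mu)$, or a rate of convergence
in Theorems~\ref{thm:spec} and~\ref{thm:gap}.

As in \cite{Al,CM1}, we regard $H_\Lambda$ as the generator of a reversible
exclusion process. The constant $D$ is the Green--Kubo coefficient for
diffusion along the interface, in the variational form of Varadhan and Spohn
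\cite{Va,Sp}. Lemma~\ref{lem:cell} adapts Varadhan's analysis of closed forms
(see \cite{KL}) to the interface. For translation invariant exclusion
processes, Funaki, Gu and Wang \cite{FGW} proved quantitative results of this
type, and Gu and Yang \cite{GY} combined them with a chaos expansion to find
the decay of the semigroup in infinite volume. For eigenvalues one must also
show that a low-energy vector cannot live on atypical interface profiles. This
is the content of Theorem~\ref{thm:comp}. For the isotropic ferromagnet, a
spin wave approximation at energies of the order of the gap appears in
\cite{NSS}. Apart from textbook facts, our proofs use two published theorems,
\eqref{CM} from \cite{CM2} and \eqref{aldous} from \cite{CLR}.

Section~\ref{sec:states} fixes the geometry and collects comparison
inequalities. Section~\ref{sec:ens} treats the equivalence of ensembles and
proves compactness. The upper and lower bounds in Theorem~\ref{thm:spec} are
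derived in Sections~\ref{sec:up} and~\ref{sec:low}. Section~\ref{sec:gap}
proves Theorem~\ref{thm:gap}. The estimates on $D$ are left to
Section~\ref{sec:D}, which depends only on Section~\ref{sec:states}.

\section{Interface states of the XXZ model}\label{sec:states}

\subsection{Sticks and cylinders}

Put $m=d-1$, $V=\{x\in\R^d:l(x)=0\}$ and $\T=V\cap\Z^d$. Let $x_\perp$ be the
orthogonal projection of $x$ on $V$. Points of $\T$ are \emph{adjacent},
$z\sim z'$, if $z-z'=e_i-e_j$ with $i\ne j$. We will use
\begin{equation}\label{iso}
\sum_j(p\cdot e_j)^2=|p|^2,\qquad
\sum_{i<j}\big(p\cdot(e_i-e_j)\big)^2=d\,|p|^2\qquad(p\in V).
\end{equation}
Let $(s_l)_{l\in\Z}$ be the path with $s_0=0$ whose steps run cyclically
through $e_1,\dots,e_d$. Every site is uniquely of the form $(z,l):=z+s_l$
with $z\in\T$, and $|(z,l)_\perp-z|$ is bounded. The sites with a given $z$
form a \emph{stick}, and those with a given $l$ form a \emph{plane}. Two
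adjacent sticks are joined by a bond within any $d+1$ consecutive levels.

The vectors $t_i=e_{i+1}-e_1$ form a basis of $\T$. The \emph{cell} of $z$ is
$z+\{\sum a_it_i:0\le a_i\le1\}$, and it has volume $\sqrt d$. We define
$\Gamma_R=\Gamma_R(\Omega)$ as the set of $z$ whose cell meets $R\Omega$. With
$M=R^m/\sqrt d$, the sums $M^{-1}\sum_{z\in\Gamma_R}\phi(z/R)$ are Riemann sums
for $\int_\Omega\phi$. Throughout, $R$ is large and $|I|\ge d+1$. Constants
$C,c>0$ never depend on $R$, the height or the particle number. Their
dependence on fixed data, such as $d$, $q$, $\mu$ and $\Omega$, is usually not
shown.

\subsection{The ground state representation}

Write $\eta_x=1$ for a down spin (a particle) and $\eta_x=0$ for an up spin,
and let $N_\Lambda=\sum_{x\in\Lambda}\eta_x$. Let $\Pm_\mu$ be the product
measure under which $\eta_x$ has mean $\rho_{l(x)}$, where
\[
\rho_l=\frac{q^{2(l-\mu)}}{1+q^{2(l-\mu)}},\qquad
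\sigma_l^2=\rho_l(1-\rho_l),\qquad\sigma^2=\sum_l\sigma_l^2 .
\]
We also write $\rho_x,\sigma_x$ for $\rho_{l(x)},\sigma_{l(x)}$. The canonical
measure is $\Pm_\mu(\,\cdot\,|N_\Lambda=n)$, and it does not depend on $\mu$.
The grand canonical and canonical ground states have as amplitudes the square
roots of these measures. We denote by $\E$ and $\|\cdot\|$ the expectation and
the $L^2$ norm for the measure in use. It suffices to consider real functions.

Let $T_{xy}$ exchange $\eta_x$ and $\eta_y$, and put
\[
r=\frac{q^2}{1+q^2},\qquad c_{xy}=r\,\eta_x(1-\eta_y)+(1-r)(1-\eta_x)\eta_y .
\]
Identify a function $f$ with the vector obtained by multiplying the ground
state by $f$. A computation on two sites shows that $h_{xy}$ becomes the
orthogonal projection $c_{xy}(1-T_{xy})$. Its quadratic form is
\begin{equation}\label{form}
\cE_{xy}(f)=\tfrac12\E\big[c_{xy}(T_{xy}f-f)^2\big]
=r\,\E\big[\eta_x(1-\eta_y)(\nabla_{xy}f)^2\big],
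\end{equation}
where $\nabla_{xy}f=f|_{\eta_x=0,\eta_y=1}-f|_{\eta_x=1,\eta_y=0}$. We use
this notation whenever $l(y)=l(x)+1$, even if $(x,y)$ is not a bond. If
$l(x)=l(x')$, then $T_{xx'}$ preserves the measure, and we put
$\cS_{xx'}(f)=\frac12\|T_{xx'}f-f\|^2$.

Let $\cE_\Lambda$ be the sum of $\cE_b$ over the bonds in $\Lambda$, and $\cE$
the sum over all bonds of $\Z^d$. The numbers $E_k(\Lambda,n)$ are the min-max
levels of $\cE_\Lambda$ for the canonical measure. For $\Pm_\mu$ we define
\[
E_k^{\rm loc}(R)=\inf_{\dim\mathcal V=k+1}\ \sup_{0\ne f\in\mathcal V}
\frac{\cE(f)}{\|f\|^2},
\]
where $\mathcal V$ consists of functions of finitely many spins in
$\Gamma_R\times\Z$. Any local operator acts on the grand canonical state as
multiplication by such a local function. Thus
$E_1^{\rm loc}=\inf\cE(f)/\Var f$ is the least energy of a localized
excitation. For $d=3$ and $\Omega$ the unit disk, this is $\gamma_R$. The
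infinite-volume energies of the trial states of \cite{BCNS} are quotients of
this form, by the equivalence of ensembles proved there.

Under $\Pm_\mu$ we have $\cE_b(f)=\kappa_l\E(\nabla_bf)^2$ for a bond with
lower level $l$, where
\begin{equation}\label{kappa}
\kappa_l=r\rho_l(1-\rho_{l+1})=\frac{r(\rho_l-\rho_{l+1})}{1-q^2}
\le\frac{\min(\sigma_l^2,\sigma_{l+1}^2)}{1+q^2}.
\end{equation}
The functions $\zeta_U=\prod_{x\in U}(\eta_x-\rho_x)/\sigma_x$, with $U$
finite, form an orthonormal basis. Put $\hat f(U)=\E f\zeta_U$ and
$\partial_xf=f|_{\eta_x=1}-f|_{\eta_x=0}$. Then
\begin{equation}\label{four}
\sigma_x^2\|\partial_xf\|^2=\sum_{U\ni x}\hat f(U)^2,\qquad
\cS_{xx'}(f)=\sum_{U\not\ni x,x'}\big(\hat f(U\cup x)-\hat f(U\cup x')\big)^2 .
\end{equation}

\subsection{The constant $D$}

Let $\tau_z$ denote translation by $z\in\T$, and let $\cB$ be the set of bonds
whose lower end is on the stick through the origin. Consider the Hilbert space
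of families $\omega=(\omega_b)_{b\in\cB}$ of functions, with norm
$\|\omega\|^2=\sum_{b\in\cB}\kappa_b\E\omega_b^2$. Here $\kappa_b=\kappa_l$
for a bond with lower level $l$, and the measure is $\Pm_\mu$. For $p\in V$
and a local function $g$, set
\[
\omega^p_b=p\cdot e_b,\qquad
(\mathrm dg)_b=\sum_{z\in\T}\nabla_b\tau_zg,\qquad
\text{where $e_b=y-x$ for $b=(x,y)$}.
\]
Let $\cP$ be the closure of the space of all $\mathrm dg$. We define $D$ by
\begin{equation}\label{defD}
D(q,\mu)\,\sigma^2|p|^2=\inf_g\|\omega^p+\mathrm dg\|^2
=\operatorname{dist}(\omega^p,\cP)^2 .
\end{equation}
The right side is a quadratic form in $p$. It is unchanged if $\cB$ is
replaced by other representatives of the bonds modulo $\T$, so it is invariant
under permutations of the coordinates. These act irreducibly on $V$, and hence
the form is indeed a multiple of $|p|^2$.

\subsection{Comparison inequalities}

The inequalities of this subsection hold for the canonical measures and for
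$\Pm_\mu$, with constants independent of $\mu$. The first reduces to the case
of equal weights of the octopus inequality of \cite{CLR}. That case is
elementary and we include it.

\begin{lemma}[Stars]\label{lem:star}
Let $x_1,\dots,x_d$ be the $d$ lower neighbors of a site $y$, or its $d$ upper
neighbors, and let $b_i$ be the bond joining $x_i$ to $y$. Then
\[
\sum_i\cE_{b_i}(f)\ge\frac rd\sum_{i<j}\cS_{x_ix_j}(f).
\]
\end{lemma}

\begin{proof}
Fix the configuration outside the star and the number of particles in it. The
remaining configurations have weight $w$ or $q^2w$, according to the value of
$\eta_y$. A pair of configurations related by $T_{x_iy}$ enters the left side
with weight $rw$. A pair related by $T_{x_ix_j}$ enters $\cS_{x_ix_j}$ with
weight at most $w$. So it suffices to prove
$d\sum_i(1-T_{x_iy})\ge\sum_{i<j}(1-T_{x_ix_j})$ for the counting measure.

Write $T_{xy}=\frac12+2\mathbf S_x\cdot\mathbf S_y$. Where the total spin of
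$x_1,\dots,x_d$ is $s$, the left side is at least $d(\frac d2-s)$ and the
right side equals $(\frac d2-s)(\frac d2+s+1)$. Since either $s=\frac d2$ or
$s\le\frac d2-1$, the inequality follows.
\end{proof}

Two adjacent sites of a plane have exactly one common upper neighbor and
exactly one common lower neighbor. So each adjacent pair occurs in one star of
each kind.

For $z,z'\in\Gamma_R$, let $\cD_{zz'}$ be the sum of all the forms $\cE_{xy}$
and $\cS_{xx'}$ whose two sites lie in $\{z,z'\}\times I$.

\begin{lemma}[Paths]\label{lem:path}
For $\Lambda=\Gamma_R\times I$ and $s\ge1$,
\[
\sum_{z,z'\in\Gamma_R,\ |z-z'|\le s}\cD_{zz'}(f)\le Cs^{m+2}\cE_\Lambda(f).
\]
\end{lemma}

\begin{proof}
Let $\cS_{zz'}=\sum_l\cS_{(z,l)(z',l)}$. Suppose $z\sim z'$, and let
$J\subset I$ be an interval of $d+1$ levels containing $l$. The graph
$\{z,z'\}\times J$ is connected. The kernel of its energy form therefore
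consists of the functions of its particle number, on which
$\cS_{(z,l)(z',l)}$ vanishes. The space is finite dimensional, so
$\cS_{(z,l)(z',l)}\le C\cE_{\{z,z'\}\times J}$. Hence
$\sum_{z\sim z'}\cS_{zz'}\le C\cE_\Lambda$.

The transposition of the ends of a path with $j$ edges is a product of $2j-1$
transpositions along its edges, all unitary. So $\cS_{zz'}$ is at most $4j$
times the sum of $\cS$ over the edges of the path.

The domain $\Omega$ is covered by finitely many relatively open sets that are
bi-Lipschitz equivalent to convex sets. We can choose them and $\delta_0>0$ so
that any two points of $\Omega$ within distance $2\delta_0$ lie in one of them.
Let $s\le\delta_0R$. Pick a point of $R\Omega$ in each cell of $\Gamma_R$, and
join the points of $z$ and $z'$ by a segment in such a chart. The cells met by
this curve contain a path in $\Gamma_R$ from $z$ to $z'$ of length at most
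$Cs$. At most $Cs^{m+1}$ of the curves meet a given cell. Indeed, there are
$Cs^m$ choices for the endpoint farther from the cell in the chart, and the
other endpoint is then within bounded distance of a line. This proves
$\sum_{|z-z'|\le s}\cS_{zz'}\le Cs^{m+2}\cE_\Lambda$. For $s>\delta_0R$, join
$z$ to $z'$ through a bounded number of intermediate points, averaged over a
chain of small balls in $R\Omega$, and use the case $s=\delta_0R$.

Finally, with $T=T_{(z,l+1)(z',l+1)}$,
\[
\cE_{(z,l)(z',l+1)}(f)=\cE_{(z,l)(z,l+1)}(Tf)
\le2\cE_{(z,l)(z,l+1)}(f)+2\|Tf-f\|^2 .
\]
Summing this controls the remaining terms of $\cD_{zz'}$.
\end{proof}

We use the following theorem of Caputo and Martinelli
\cite[Theorem~1.1]{CM2}, written in our normalization. There is $C=C(q)$ such
that, for every finite set $B$ of sticks, every $I$, and every canonical
measure on $B\times I$,
\begin{equation}\label{CM}
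\Var f\le\frac C{|B|}\sum_{z,z'\in B}\sum_l\cE_{(z,l)(z',l+1)}(f).
\end{equation}

For small $\delta>0$, take a maximal $\delta$-separated subset of $\Omega$.
Assign each $z\in\Gamma_R$ to a point of this subset nearest to $z/R$. This
divides $\Gamma_R$ into \emph{$\delta$-blocks} $B_0,\dots,B_k$. For large $R$
they have diameter at most $3\delta R$ and at least $c(\delta R)^m$ elements,
with $c$ independent of $\delta$. Let $N_i$ be the number of particles in
$B_i\times I$. Given these numbers, the measure is a product of canonical
measures. By \eqref{CM}, tensorization and Lemma~\ref{lem:path},
\begin{equation}\label{block}
\big\|f-\E[f|N_0,\dots,N_k]\big\|^2
\le C\sum_i\frac1{|B_i|}\sum_{z,z'\in B_i}\cD_{zz'}(f)
\le C'\delta^2R^2\cE_\Lambda(f),
\end{equation}
with $C'$ independent of $\delta$. In the same way,
\begin{equation}\label{poinc}
\|f-\E[f|N_\Lambda]\|^2\le CR^2\cE_\Lambda(f).
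\end{equation}

\section{Equivalence of ensembles}\label{sec:ens}

We treat the two parts of Theorem~\ref{thm:spec} together. In both cases
$\Lambda=\Gamma_R(\hat\Omega)\times I_R$ with $I_R\nearrow\Z$.
\begin{itemize}
\item In the \emph{canonical case}, $\hat\Omega=\Omega$ and the measure $\nu_R$
is the canonical one. All functions are admissible.
\item In the \emph{localized case}, $\hat\Omega$ is a ball containing
$\overline\Omega$, $\mu_R=\mu$ and $\nu_R=\Pm_\mu$. A function is admissible
if it depends only on the spins in $\Gamma_R(\Omega)\times I_R$.
\end{itemize}
Sums over $x\in\Lambda$ are centered using $\mu_R$. Let
\[
X_R(\phi)=\frac1{\sigma\sqrt M}\sum_{x\in\Lambda}\phi(x_\perp/R)(\eta_x-\rho_x).
\]

\begin{lemma}\label{lem:ens}
(a) If the $c_x$ are uniformly bounded and
$S=M^{-1/2}\sum_xc_x(\eta_x-\rho_x)$, then
\[
\E e^{iS}=\exp\Big(-\frac1{2M}\sum_x\sigma_x^2(c_x-\bar c)^2\Big)+o(1).
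\]
Here $\bar c=0$ in the localized case, and
$\bar c=\sum\sigma_x^2c_x/\sum\sigma_x^2$ in the canonical case.

(b) Under $\Pm_{\mu_R}$, the number of particles in any set of at least $cM$
sticks of $\Lambda$ satisfies the local central limit theorem.

(c) If $g$ is a local function and the $a_z$ are uniformly bounded, then
\[
\nu_R\Big(\Big|\sum_za_z(\tau_zg-\E_{\mu_R}g)\Big|>t\Big)
\le C\sqrt M\,e^{-ct^2/M},
\]
where the sum is over those $z$ for which $\tau_zg$ is supported in $\Lambda$.
\end{lemma}

\begin{proof}
Under $\Pm_{\mu_R}$, Taylor's formula gives, for bounded $u$,
\[
\E\exp\Big(\frac i{\sqrt M}\sum_x(c_x+u)(\eta_x-\rho_x)\Big)
=\exp\Big(-\frac1{2M}\sum_x\sigma_x^2(c_x+u)^2\Big)+o(1).
\]
Since $|\E e^{is\eta_x}|\le e^{-\sigma_x^2(1-\cos s)}$, the left side is at
most $Ce^{-cu^2}$ in modulus for $|u|\le\pi\sqrt M$. Taking $u=0$ gives (a) in
the localized case. Fourier inversion with $c_x=0$ gives (b). The canonical
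expectation of $e^{iS}$ is the integral of the left side over
$|u|\le\pi\sqrt M$, divided by the same integral with $c_x=0$. This gives (a)
in the canonical case.

For (c), split the sum into boundedly many sums of independent terms and apply
Hoeffding's inequality. In the canonical case, divide by
$\Pm_{\mu_R}(N_\Lambda=n_R)\ge cM^{-1/2}$.
\end{proof}

Let $\mathfrak h=L^2(\hat\Omega)$ in the localized case, and let $\mathfrak h$
be the orthogonal complement of the constants in $L^2(\Omega)$ in the canonical
case. Let $\xi(\phi)$ be the centered Gaussian process whose covariance is the
inner product of the projections on $\mathfrak h$. By (a), the variables
$X_R(\phi)$ converge jointly in law to $\xi(\phi)$, for bounded and almost
everywhere continuous $\phi$. For a function $\Phi$ of finitely many such
variables we write $\Phi(X_R)$ and $\Phi(\xi)$.

Let $\cF$ be the space of square integrable functions of the $\xi(\phi)$ with
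$\phi\in L^2(\Omega)$. It is a bosonic Fock space, with
\[
a(\phi)\,\Phi\big(\xi(\phi_1),\dots,\xi(\phi_j)\big)
=\sum_i\langle\phi,\phi_i\rangle\,\partial_i\Phi,\qquad
a^*(\phi)=\xi(\phi)-a(\phi)\qquad(\phi\in\mathfrak h).
\]
Let $\chi_j$ be the normalized eigenfunctions belonging to the $\lambda_j$,
Dirichlet in the localized case and Neumann in the canonical case. The
operator $\cH=\sum_j\lambda_ja^*(\chi_j)a(\chi_j)$ on $\cF$ has eigenvalues
$\beta_k$. Its eigenvectors are products of Hermite polynomials in the
$\xi(\chi_j)$. For smooth $\Phi$ and $\phi_i$ in the form domain of the
Laplacian,
\begin{equation}\label{limform}
\langle\Phi,\cH\Phi\rangle
=\E\int_\Omega\Big|\sum_i\partial_i\Phi(\xi)\,\nabla\phi_i(y)\Big|^2dy .
\end{equation}

Following Kuwae and Shioya \cite{KS}, we say that $f_R$ \emph{converges
strongly} to $F$ if for every $\eps>0$ there is a bounded continuous $\Phi$
with $\|F-\Phi(\xi)\|<\eps$ and $\limsup_R\|f_R-\Phi(X_R)\|<\eps$. Strong
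convergence respects linear combinations and inner products. Moreover,
\begin{equation}\label{pair}
\E f_Rg_R\to\E Fg\quad
\text{if $\sup_R\|g_R\|<\infty$ and $(X_R,g_R)\to(\xi,g)$ in law}.
\end{equation}
Indeed, one may replace $f_R$ by $\Phi(X_R)$ and use uniform integrability.

\begin{theorem}[Compactness]\label{thm:comp}
If $f_R$ is admissible, $\|f_R\|\le1$ and $R^2\cE_\Lambda(f_R)$ is bounded,
then a subsequence converges strongly to some $F\in\cF$.
\end{theorem}

\begin{proof}
Write $f=f_R$ and divide $\Gamma_R(\hat\Omega)$ into $\delta$-blocks. In the
localized case, number them so that $B_0$ does not meet $\Gamma_R(\Omega)$. Put
\[
\bN=(N_1,\dots,N_k),\qquad\bX=\frac{\bN-\E\bN}{\sigma\sqrt M},\qquad
\bar f=\E[f|\bN].
\]
In the canonical case $N_0$ is determined by $\bN$. In the localized case it is
independent of $(f,\bN)$. So in both cases \eqref{block} gives
\begin{equation}\label{approx}
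\|f-\bar f\|\le C\delta .
\end{equation}
We show that $\bar f$ has a strongly convergent subsequence. In Steps 1 and 2
the constants may depend on $\delta$. Fix $i\ge1$, and let $\Av$ denote the
average over $z\in B_i$ and $z'\in B_0$. By Lemma~\ref{lem:path},
\begin{equation}\label{avD}
\Av\cD_{zz'}(f)\le C/M .
\end{equation}

\emph{Step 1: tightness.}
For $l(y)=l(x)+1$, put $w_+=\E[f^2\eta_x(1-\eta_y)]$ and
$w_-=\E[f^2(1-\eta_x)\eta_y]$. Since
$w_-=q^2\E[(T_{xy}f)^2\eta_x(1-\eta_y)]$, we have
$\sqrt{w_-}\le q\sqrt{w_+}+\sqrt{2\cE_{xy}(f)}$. Hence
$w_-\le qw_++C\cE_{xy}(f)$, and therefore
\[
\E[f^2\one_{\eta_x\ne\eta_y}]=w_++w_-
\le C\,\E[f^2(\eta_x-\eta_y)]+C\cE_{xy}(f).
\]
Sum this over all such pairs in $\{z,z'\}\times I_R$. The first term on the
right telescopes. If two spins on one level differ, then one of them differs
from a spin on a neighboring level. Thus
\[
\mathcal W:=\Av\sum_l\E\big[f^2\one_{\eta_{(z,l)}\ne\eta_{(z',l)}}\big]
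\le C+C\Av\cD_{zz'}(f)\le C .
\]

Now let $Y=\sqrt M(N_i/|B_i|-N_0/|B_0|)$ and $u=\tanh Y$. With
$T=T_{(z,l)(z',l)}$,
\[
\E[f^2uY]=\frac{\sqrt M}2\Av\sum_l
\E\big[(\eta_{(z,l)}-\eta_{(z',l)})\big(f^2u-T(f^2u)\big)\big].
\]
We have $|f^2u-T(f^2u)|\le|f-Tf|(|f|+|Tf|)+CM^{-1/2}f^2$. By Cauchy--Schwarz
and \eqref{avD},
\[
\E[f^2uY]\le C\big(\mathcal W\,M\Av\cD_{zz'}(f)\big)^{1/2}+C\mathcal W\le C.
\]
Hence $\E[f^2|Y|]\le C$ for every $i$. In the canonical case the total number
of particles is fixed. In the localized case $N_0$ is independent of $f$ and
has variance $O(M)$. In either case it follows that $\E[f^2|\bX|]\le C$. By
Jensen's inequality,
\begin{equation}\label{tight}
\E\big[\bar f^2\one_{|\bX|>t}\big]\le C/t .
\end{equation}

\emph{Step 2: equicontinuity.}
We move one particle between two blocks, as in the method of Lu and Yau
\cite{LY}. Restrict $\bn$ to a window in which $\bX$ stays in a fixed cube. By
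Lemma~\ref{lem:ens}(b), $M^{k/2}\pi(\bn)$, where $\pi(\bn)=\nu_R(\bN=\bn)$,
converges uniformly there to a multiple of the nondegenerate Gaussian limit
density of $\bX$. With $x=(z,0)$ and $x'=(z',0)$, put
\[
\alpha=\Av(1-\eta_x)\eta_{x'},\qquad\alpha'=\Av\eta_x(1-\eta_{x'}).
\]
The event $\bN=\bn$ has probability at least $cM^{-k/2}$. So
Lemma~\ref{lem:ens}(c) shows that
$\E[\alpha|\bN=\bn]\to\rho_0(1-\rho_0)>0$, uniformly in the window.

The function $\alpha$ is a product of two conditionally independent block
averages with values in $[0,1]$. Each has conditional variance at most $C/M$,
by \eqref{CM}, or by independence for $B_0$ in the localized case. Hence
$\Var(\alpha|\bN)\le C/M$, and likewise for $\alpha'$.

Write $\one_\bn$ for the indicator of $\bN=\bn$. The exchanges $T_{xx'}$ give
$\E[\alpha\one_\bn]=\E[\alpha'\one_{\bn+\be_i}]$, and also
\begin{align*}
\E[\alpha\one_\bn]\big(\bar f(\bn+\be_i)-\bar f(\bn)\big)
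={}&\Av\E\big[(T_{xx'}f-f)(1-\eta_x)\eta_{x'}\one_\bn\big]\\
&+\E[(f-\bar f)\alpha\one_\bn]-\E[(f-\bar f)\alpha'\one_{\bn+\be_i}].
\end{align*}
By Cauchy--Schwarz,
\[
\pi(\bn)\big|\bar f(\bn+\be_i)-\bar f(\bn)\big|^2
\le C\Av\E\big[(T_{xx'}f-f)^2\one_\bn\big]
+\frac CM\E\big[f^2(\one_\bn+\one_{\bn+\be_i})\big].
\]
By \eqref{avD}, the sum of the right side over the window is at most $C/M$.
The mesh of $\bX$ is $1/(\sigma\sqrt M)$. Therefore the multilinear
interpolation of $\bar f$, as a function of $\bX$, is bounded in $H^1$ on every
cube.

\emph{Step 3: conclusion.}
By Rellich's theorem, the local limit theorem and \eqref{tight}, a subsequence
of $\bar f$ converges strongly to some $F_\delta$. Choose the subsequence
diagonally for a sequence $\delta\to0$. By \eqref{approx},
$\|F_\delta-F_{\delta'}\|\le C(\delta+\delta')$. So $F_\delta$ has a limit $F$,
and $f_R\to F$ strongly.

In the localized case $\bar f$ depends only on the blocks that meet
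$\Gamma_R(\Omega)$. Hence $F$ is measurable with respect to the restriction of
$\xi$ to every neighborhood of $\overline\Omega$. Since $\partial\Omega$ is a
null set, $F\in\cF$.
\end{proof}

\section{Upper bound on the energy}\label{sec:up}

In this section and the next, $E_k$ stands for $E_k^{\rm loc}(R)$ or
$E_k(\Lambda_R,n_R)$, according to the case.

\begin{theorem}\label{thm:up}
$\limsup_{R\to\infty}R^2E_k\le D\beta_k$.
\end{theorem}

\begin{proof}
Fix $\eps>0$ and start from the first $k+1$ eigenvectors of $\cH$. Approximate
the $\chi_j$ in $H^1$ by smooth functions $\phi_i$, compactly supported in
$\Omega$ in the localized case. Then cut off the Hermite polynomials. This
gives a $(k+1)$-dimensional space of vectors $\Phi(\xi)$, with
$\Phi\in C_c^\infty$, on which
$\langle\Phi,\cH\Phi\rangle\le(\beta_k+\eps)\|\Phi\|^2$.

The projection of $\omega^p$ on $\cP$ is linear in $p$. So there is a
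$V$-valued local function $g$ with
\[
\|\omega^p+\mathrm d(p\cdot g)\|^2\le(D+\eps)\sigma^2|p|^2\qquad(p\in V).
\]
Our trial functions are $f_R=\Phi(\tilde X_R)$, where
\[
\tilde X_R(\phi)=X_R(\phi)+\frac1{\sigma R\sqrt M}\sum_z
\nabla\phi(z/R)\cdot(\tau_zg-\E_{\mu_R}g).
\]
The sum is over those $z$ for which $\tau_zg$ is supported in $\Lambda$. In the
localized case we take $I_R=[-R,R]\cap\Z$, and $f_R$ is admissible for large
$R$. By Lemma~\ref{lem:ens}(c), the added term tends to zero in probability.
Hence $\|f_R\|\to\|\Phi\|$.

For every bond in $\Lambda$ we have $|\nabla_bf_R|\le C/(R\sqrt M)$. Let
$p_R(y)=\sum_i\partial_i\Phi(\tilde X_R)\nabla\phi_i(y)$. For $b\in\cB$ and $z$
outside a boundary layer of bounded width, Taylor's formula gives
\[
\sigma R\sqrt M\,\nabla_{b+z}f_R
=p_R(z/R)\cdot\big(e_b+\tau_z(\mathrm dg)_b\big)+o(1),
\]
uniformly in the configuration. The boundary layer contains $O(R^{m-1})$ sticks
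and is negligible.

Insert this into \eqref{form}, and consider first the bonds between the levels
$-h$ and $h$. By Lemma~\ref{lem:ens}(c), the spatial averages of local
functions converge in probability to their $\Pm_\mu$ expectations. The
contribution of these bonds to $R^2\cE_\Lambda(f_R)$ therefore has a limit,
which is at most
\[
\sigma^{-2}\,\E\int_\Omega
\big\|\omega^{p(y)}+\mathrm d(p(y)\cdot g)\big\|^2dy
\le(D+\eps)\langle\Phi,\cH\Phi\rangle .
\]
Here $p(y)=\sum_i\partial_i\Phi(\xi)\nabla\phi_i(y)$, and we used
\eqref{limform}.

For the remaining bonds, note that
$(1-q^2)\E[\eta_x(1-\eta_y)]=\E\eta_x-\E\eta_y$ in both ensembles, and that
$\E\eta_x$ depends only on $l(x)$. The sum over the levels telescopes. In the
limit these bonds contribute at most $C(\rho_h+1-\rho_{-h})$, which vanishes as
$h\to\infty$. In the localized case, the bonds through the top and the bottom
of $\Lambda$ add only $O(q^{2R})$ to $\cE(f_R)$.

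The map $\Phi\mapsto f_R$ is linear, and all estimates are uniform on the unit
sphere of our finite-dimensional space. The min-max principle gives
$\limsup R^2E_k\le(D+\eps)(\beta_k+\eps)$.
\end{proof}

\section{Lower bound on the energy}\label{sec:low}

We use that $D>0$, which is proved in Section~\ref{sec:D}. The main step is to
show that no microscopic rearrangement lowers the energy more than the
correction $g$ used above.

\begin{theorem}\label{thm:low}
Suppose that $f_R$ is admissible, $f_R\to F\in\cF$ strongly, and
$\limsup R^2\cE_\Lambda(f_R)\le E<\infty$. Then $F$ is in the form domain of
$\cH$, and $D\langle F,\cH F\rangle\le E$.
\end{theorem}

The proof relies on a statement about one finite cylinder. We prove that
statement in Section~\ref{sec:cell}.

\begin{lemma}[Cell estimate]\label{lem:cell}
For every $\eps\in(0,1)$ there are a finite connected cylinder $K=Q\times J$,
with $0\in J$, and a function $w:Q\to V$ such that
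\[
\sum_zw(z)=0,\qquad\sum_z(p\cdot z)\,w(z)=p\quad(p\in V),
\]
and such that $W=\sigma_0^{-2}\sum_zw(z)\eta_{(z,0)}$ satisfies, under
$\Pm_\mu$,
\begin{equation}\label{cell}
\cE_K(f)\ge(1-\eps)D\sigma^2|Q|\,\big|\E[fW]\big|^2
\quad\text{for all functions $f$ of the spins in $K$}.
\end{equation}
\end{lemma}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The function $W$ has mean zero in each sector of $K$. So there is a $V$-valued
function $u$ with $H_Ku=W$, where $H_K=\sum_{b\subset K}c_b(1-T_b)$. We write
$\cE_K(\cdot,\cdot)$ for the bilinear form. Under $\Pm_\mu$ we have
$\cE_K(f,u)=\E[fW]$. Applying \eqref{cell} to $f=p\cdot u$ gives
\begin{equation}\label{uen}
\cE_K(p\cdot u)\le\frac{|p|^2}{(1-\eps)D\sigma^2|Q|}.
\end{equation}
With $\mathsf x=\sum_{x\in K}x_\perp\eta_x$, the normalization of $w$ gives
\begin{equation}\label{ux}
\cE_K(p\cdot\mathsf x,\,p'\cdot u)=p\cdot p' .
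\end{equation}

Take finitely many vector fields $v_\alpha\in C_c^\infty(\hat\Omega;V)$, and
functions $G_\alpha\in C_c^\infty$ of variables $X_R(\phi_i)$ with smooth
$\phi_i$. Put $Z_R(y)=\sum_\alpha G_\alpha(X_R)v_\alpha(y)$, and let $Z$ be the
same expression with $\xi$ in place of $X_R$. We evaluate
\[
\mathcal J_R=\frac R{\sqrt M}\sum_z\E\big[f_R\,Z_R(z/R)\cdot\tau_zW\big]
\]
in two ways.

First, by Taylor's formula and the properties of $w$,
\[
\frac R{\sqrt M}\sum_zv_\alpha(z/R)\cdot\tau_zW
=\frac1{\sigma_0^2\sqrt M}\sum_zc(z)\,\eta_{(z,0)},
\]
where $c(z)=-\dv v_\alpha(z/R)+O(1/R)$ and $\sum_zc(z)=0$. The spins of a plane
are exchangeable, so this variable is bounded in $L^2$. By
Lemma~\ref{lem:ens}(a) it converges, jointly with $X_R$, to a Gaussian variable
whose covariance with $\xi(\phi)$ is
$-\sigma^{-1}\langle\dv v_\alpha,\phi\rangle$. The conditional expectation of
the limit given $\xi$ is thus $-\sigma^{-1}\xi(\dv v_\alpha)$. By \eqref{pair},
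\begin{equation}\label{J1}
\mathcal J_R\to-\sigma^{-1}\sum_\alpha\E\big[FG_\alpha\,\xi(\dv v_\alpha)\big].
\end{equation}

Second, write $\delta_b=T_b-1$. For any $f$ and $G$, reversibility gives
\[
\E[fG\,\tau_zW]=\frac12\sum_{b\subset K+z}
\E\big[c_b\,(G\,\delta_bf+f\,\delta_bG)\,\delta_b\tau_zu\big].
\]
This splits $\mathcal J_R$ as $\mathcal J_R'+\mathcal J_R''$, where
$\mathcal J_R'$ contains $\delta_bf_R$. Each bond lies in at most $|Q|$
translates of $K$. By Cauchy--Schwarz,
\[
|\mathcal J_R'|^2\le|Q|R^2\cE_\Lambda(f_R)\cdot\frac1{2M}\sum_z
\sum_{b\subset K+z}\E\big[c_b\big(Z_R(z/R)\cdot\delta_b\tau_zu\big)^2\big].
\]
Lemma~\ref{lem:ens}(c) and \eqref{uen} now give
\begin{equation}\label{J2}
\limsup_R|\mathcal J_R'|^2\le\frac{E}{(1-\eps)D\sigma^2}\,\|Z\|^2,
\qquad\|Z\|^2=\E\int_{\hat\Omega}|Z(y)|^2dy .
\end{equation}

For $b\subset K+z$ we have, uniformly in the configuration,
\[
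\sigma R\sqrt M\,\delta_bG_\alpha
=\sum_i\partial_iG_\alpha\,\nabla\phi_i(z/R)\cdot\delta_b\tau_z\mathsf x+o(1).
\]
By Lemma~\ref{lem:ens}(c), \eqref{ux} and \eqref{pair},
\begin{equation}\label{J3}
\mathcal J_R''\to\sigma^{-1}\sum_{\alpha,i}\E[F\,\partial_iG_\alpha]
\int\nabla\phi_i\cdot v_\alpha
=-\sigma^{-1}\sum_\alpha\E\big[F\,a(\dv v_\alpha)G_\alpha\big].
\end{equation}
Combining \eqref{J1}--\eqref{J3} and letting $\eps\to0$, we obtain
\begin{equation}\label{dual}
\Big|\sum_\alpha\big\langle F,a^*(\dv v_\alpha)G_\alpha\big\rangle\Big|
\le\sqrt{E/D}\;\|Z\| .
\end{equation}

By approximation, \eqref{dual} extends to polynomials $G_\alpha\in\cF$ in
finitely many of the $\xi(\chi_j)$. Since $F\in\cF$, its left side then depends
only on the restriction of $\dv v_\alpha$ to $\Omega$.

We claim that the pair $(\nabla\chi_j,-\lambda_j\chi_j)$ lies in the closure of
the pairs $(v,\dv v|_\Omega)$, $v\in C_c^\infty(\hat\Omega;V)$, in
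$L^2(\hat\Omega;V)\oplus L^2(\Omega)$. Here $\nabla\chi_j$ is extended by zero.
Suppose that $(\mathsf w,\psi)$ is orthogonal to all these pairs. Then $\psi$,
extended by zero to $\hat\Omega$, has weak gradient $\mathsf w$. So
$\psi\in H^1(\Omega)$ in the canonical case. In the localized case
$\psi\in H^1_0(\Omega)$, because $\Omega$ is Lipschitz. In both cases
$\langle\nabla\chi_j,\mathsf w\rangle=\lambda_j\langle\chi_j,\psi\rangle$,
which proves the claim.

Let $P$ be the projection of $F$ on finitely many of the Hermite eigenvectors
of $\cH$. By the claim we may use $v_j=\nabla\chi_j$ and $G_j=a(\chi_j)P$ in
\eqref{dual}. The left side becomes $\langle P,\cH P\rangle$, and so does
$\|Z\|^2$. Thus $D\langle P,\cH P\rangle\le E$, and we let $P\to F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
In view of Theorem~\ref{thm:up}, it remains to bound $E:=\liminf R^2E_k<\infty$
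from below. Pass to a sequence along which $R^2E_k\to E$. Choose orthonormal
functions $f^0_R,\dots,f^k_R$ that span a space on which the Rayleigh quotient
is at most $E_k+R^{-3}$. In the localized case, take $I_R$ large enough to
contain their supports, and use $\cE_\Lambda\le\cE$.

By Theorem~\ref{thm:comp}, along a subsequence these functions converge
strongly to orthonormal vectors $F^0,\dots,F^k\in\cF$. By
Theorem~\ref{thm:low}, every unit vector $F$ in their span satisfies
$D\langle F,\cH F\rangle\le E$. Hence $D\beta_k\le E$.
\end{proof}

\subsection{Proof of the cell estimate}\label{sec:cell}

The measure is $\Pm_\mu$ throughout. Let $\Omega_0=\{\sum a_it_i:|a_i|<1\}$.
Fix an even function $\vartheta\in C_c^\infty(\Omega_0)$ with
$0\le\vartheta\le1$, whose mean $\bar\vartheta$ over $\Omega_0$ satisfies
$\bar\vartheta^2>1-\eps$. For a large integer $\ell$, put
\[
Q=\Gamma_\ell(\Omega_0),\qquad K=Q\times[-\ell,\ell],\qquad
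w^0(z)=-\frac{\nabla\vartheta(z/\ell)}{\ell|Q|},
\]
and let $W^0=\sigma_0^{-2}\sum_zw^0(z)\eta_{(z,0)}$. Since $\vartheta$ is even,
$\sum_zw^0(z)=0$. The linear map $\Theta_\ell p=\sum_z(p\cdot z)w^0(z)$
converges to $\bar\vartheta$ times the identity. We will take
$w=\Theta_\ell^{-1}w^0$. It is then enough to prove that
\begin{equation}\label{goal}
\limsup_{\ell\to\infty}\ \sup\big\{D\sigma^2|\E fW^0|^2:\
\cE_K(f)\le|Q|\big\}\le1 .
\end{equation}

Take a sequence $f=f_\ell$ with $\cE_K(f)\le|Q|$. Since $\E[W^0|N_K]=0$, we may
assume $\E[f|N_K]=0$. By \eqref{poinc},
\begin{equation}\label{L2}
\|f\|^2\le C\ell^2|Q| .
\end{equation}
As $\|W^0\|^2\le C/(\ell^2|Q|)$, we may also assume that $\E fW^0$ converges to
some $p\in V$. We must show that $D\sigma^2|p|^2\le1$.

\emph{Step 1: a cutoff.}
Define
\[
\theta(x)=\vartheta(x_\perp/\ell)\min\{1,(2-2|l(x)|/\ell)_+\},\qquad
K_t=\{x:\theta(x)>t\}.
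\]
For large $\ell$ we have $K_0\subset K$. Let $f_t$ be the conditional
expectation of $f$ given the spins in $K_t$, and let
$g=|Q|^{-1}\int_0^1f_t\,dt$.

For a bond $b=(x,y)$, let $b^*$ be an endpoint at which $\theta$ is largest.
Then $\int_0^1\nabla_bf_t\,dt=A_b'+A_b''$, where
\[
A_b'=\int_0^{\min(\theta(x),\theta(y))}\E[\nabla_bf\,|\,\eta|_{K_t}]\,dt,
\qquad
A_b''=\int_{\theta(x)}^{\theta(y)}\partial_{b^*}f_t\,dt .
\]
The second integral is oriented. Consequently $\mathrm dg=\omega'+\omega''$,
with
\[
\omega_b'=\frac1{|Q|}\sum_z\tau_{-z}A'_{b+z},\qquad
\omega_b''=\frac1{|Q|}\sum_z\tau_{-z}A''_{b+z}.
\]
Each sum has at most $|Q|$ nonzero terms, and $A_b'=0$ unless $b\subset K$. By
Jensen's inequality,
\begin{equation}\label{om1}
\|\omega'\|^2\le\cE_K(f)/|Q|\le1 .
\end{equation}
We will prove that $\omega''\to-\omega^p$ weakly. Then, along a subsequence,
$\omega'$ has a weak limit $\omega$ with $\|\omega\|\le1$ and
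$\omega-\omega^p\in\cP$. By \eqref{defD} this gives $D\sigma^2|p|^2\le1$, as
required.

\emph{Step 2: $\omega''$ is bounded.}
We have $\|A_b''\|\le C\ell^{-1}\|\partial_{b^*}f_0\|$. By \eqref{kappa} and
\eqref{four},
\[
\|\omega''\|^2\le\frac C{\ell^2|Q|}\sum_{x\in K_0}\ \sum_{x\in U\subset K_0}
\hat f(U)^2 .
\]
Let $Q'\subset Q$ be the set of sticks on which $\theta$ vanishes identically.
Then $|Q'|\ge c|Q|$. For $x=(z,l)\in K_0$ and $x'=(z',l)$ with $z'\in Q'$,
\eqref{four} gives
\[
\sum_{x\in U\subset K_0}\hat f(U)^2
\le2\cS_{xx'}(f)+2\sum_{U\subset K_0}\hat f(U\cup x')^2 .
\]
Average over $z'\in Q'$ and sum over $x$. The first terms add up to at most
$C\ell^2|Q|$, by Lemma~\ref{lem:path}. The sets $U\cup x'$ are distinct for
distinct pairs $(U,x')$, so the second terms add up to at most
$2(|Q|/|Q'|)\|f\|^2$. By \eqref{L2}, $\|\omega''\|\le C$.

\emph{Step 3: higher coefficients are small.}
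In Steps 3 and 4, sums over $z$ run over the points of $\T$ within a fixed
distance of $\ell\operatorname{supp}\vartheta$. We claim that for every fixed
finite set $U$ with $|U|\ge2$,
\begin{equation}\label{high}
\sum_z\hat f(U+z)^2=o(\ell^2|Q|).
\end{equation}
Pick $x\in U$ and an integer $j$. Choose $v_1,\dots,v_j\in\T$ such that
$x+v_i\notin U$ and the sets $U_i=(U\setminus x)\cup\{x+v_i\}$ have different
diameters. By \eqref{four} and Lemma~\ref{lem:path},
\[
\sum_z\big(\hat f(U+z)-\hat f(U_i+z)\big)^2
\le\sum_z\cS_{x+z,\,x+v_i+z}(f)\le C_j|Q| .
\]
The sets $U_i+z$ are all distinct. Averaging over $i$, we see that the left
side of \eqref{high} is at most $2C_j|Q|+2\|f\|^2/j$. Now use \eqref{L2}, and
let $\ell\to\infty$ and then $j\to\infty$.

\emph{Step 4: the weak limit.}
By Step 2 it suffices to compute the limit of $\E[\omega_b''\zeta_U]$ for fixed
$b=(x,y)\in\cB$ and fixed $U$. This expectation vanishes if $U$ meets $b$. If
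$U$ is nonempty and disjoint from $b$, it is bounded in modulus by
\[
\frac C{\ell|Q|}\sum_z
\Big(\big|\hat f((U\cup x)+z)\big|+\big|\hat f((U\cup y)+z)\big|\Big).
\]
This tends to zero by Cauchy--Schwarz and \eqref{high}.

It remains to treat $U=\emptyset$. Put $\varphi(x)=\E\partial_xf$. Then
\[
\E\omega_b''=\frac1{|Q|}\sum_z\big(\theta(y+z)-\theta(x+z)\big)\,
\varphi\big((b+z)^*\big).
\]
For any bond $(x',y')$,
\[
\E\nabla_{x'y'}f=\varphi(y')-\varphi(x')
+(\rho_{y'}-\rho_{x'})\,\E\partial_{x'}\partial_{y'}f .
\]
The energy bound and \eqref{high} therefore give
$\sum_z(\varphi(y'+z)-\varphi(x'+z))^2=o(\ell^2|Q|)$ for each fixed bond.
Following fixed paths from the origin to $x$ and to $y$, we may replace
$\varphi((b+z)^*)$ by $\varphi(z)$, at the cost of $o(1)$.

Next, $\theta(y+z)-\theta(x+z)=\ell^{-1}\nabla\vartheta(z/\ell)\cdot
e_b+O(\ell^{-2})$. By \eqref{L2} the error term contributes $O(1/\ell)$. Since
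$\varphi(z)=\sigma_0^{-2}\E[f(\eta_z-\rho_0)]$, we conclude that
\[
\E\omega_b''=-e_b\cdot\E fW^0+o(1)\to-p\cdot e_b .
\]
This proves \eqref{goal}, and with it Lemma~\ref{lem:cell}.\qed

\section{The gap of the full Hamiltonian}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Write $\lambda_1=\lambda_1^{\rm Neu}$, $A=|\Gamma_R|$ and $|I_R|=L+1$.

For the upper bound take $n=1$ and $f=\sum_x\phi(x_\perp/R)\eta_x$ with $\phi$
smooth. The stick of the particle is uniformly distributed. By \eqref{form} and
\eqref{iso},
\[
\limsup R^2\cE_\Lambda(f)\le\frac r{|\Omega|}\int_\Omega|\nabla\phi|^2,
\]
and $\Var f$ converges to the variance of $\phi$ on $\Omega$. Optimizing over
$\phi$ gives $\limsup R^2\gap\le r\lambda_1$.

For the lower bound, let $f$ be a normalized eigenfunction for the gap, in
whichever sector it lies. Then $\E f=0$ and $R^2\cE_\Lambda(f)\le C$. Let
$\Pi$ be the conditional expectation given the numbers of particles in the
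planes. We show that
\begin{equation}\label{two}
R^2\cE_\Lambda(f)\ge(r\lambda_1-o(1))\|f-\Pi f\|^2
\qquad\text{and}\qquad\|\Pi f\|\to0 .
\end{equation}
Together these prove the theorem.

\emph{The first statement.}
Number the planes $0,\dots,L$. For the bonds between planes $j-1$ and $j$,
apply Lemma~\ref{lem:star} with weight $j/(L+1)$ to the stars centered in plane
$j-1$, and with weight $1-j/(L+1)$ to those centered in plane $j$. We use only
the stars contained in $\Lambda$. Every plane then receives the total weight
$L/(L+1)$. Now take a convex combination, with weights $1-\eps$ and $\eps$, of
this bound and the bound $\sum_{z\sim z'}\cS_{zz'}\le C\cE_\Lambda$ from the
proof of Lemma~\ref{lem:path}. The result is
\[
\cE_\Lambda(f)\ge\sum_l\sum_{\{z,z'\}:\,z\sim z'}w_{zz'}\,
\cS_{(z,l)(z',l)}(f).
\]
Here $w_{zz'}\ge c\eps$ for every edge of $\Gamma_R$, and
$w_{zz'}\ge(1-\eps)\frac L{L+1}\frac rd$ outside a boundary layer of bounded
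width.

Caputo, Liggett and Richthammer \cite{CLR} proved that the symmetric exclusion
process on a finite weighted graph has, for every nontrivial number of
particles, the same gap as a single particle. That is, under the uniform
measure on the configurations of plane $l$ with a given particle number,
\begin{equation}\label{aldous}
\sum_{\{z,z'\}}w_{zz'}\cS_{(z,l)(z',l)}(f)\ge\lambda(w)\Var f,
\end{equation}
where $\lambda(w)$ is the first positive eigenvalue of the weighted graph
Laplacian. Given their particle numbers, the planes are independent and
uniform. Hence $\cE_\Lambda(f)\ge\lambda(w)\|f-\Pi f\|^2$.

It remains to see that $\liminf R^2\lambda(w)\ge(1-\eps)r\lambda_1$. Consider a
subsequence on which $R^2\lambda(w)$ is bounded, and let $\varphi_R$ be an
eigenvector with $M^{-1}\sum\varphi_R^2=1$. The paths of Lemma~\ref{lem:path}
show that $\varphi_R$ is within $C_\eps\delta$ of its $\delta$-block averages
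in this norm. So the rescaled functions have a subsequence that converges in
$L^2$ to some $\varphi$ on $\Omega$, with norm one and mean zero. By weak lower
semicontinuity on compact subsets of $\Omega$ and \eqref{iso}, the limit
inferior of $R^2\lambda(w)$ along it is at least
$(1-\eps)r\int_\Omega|\nabla\varphi|^2\ge(1-\eps)r\lambda_1$. As $\eps$ is
arbitrary, the first statement in \eqref{two} follows.

\emph{The second statement.}
Let $P^0$ be the matrix on $\Gamma_R$ with all entries $1/A$. Let $P^1$ be the
matrix that averages over the $\delta$-blocks $B_0,\dots,B_k$. For $j=0,1$ put
\[
H^j=\sum_l\sum_{z,z'}P^j_{zz'}\,h_{(z,l)(z',l+1)} .
\]
By \eqref{CM}, $H^0$ has a gap bounded below uniformly. It also preserves the
range of $\Pi$. So there is $u=\Pi u$ with $H^0u=\Pi f$ and
$\langle u,H^0u\rangle\le C\|\Pi f\|^2$.

Let $\varrho_l$ be the fraction of occupied sites in plane $l$. Let $u_l^+$ be
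the change of $u$ when a particle moves from plane $l$ to plane $l+1$, and
$u_l^-$ its change under the reverse move. We set these to zero when the move
is impossible. Then
\[
\langle u,H^0u\rangle=\frac A2\sum_l\E\Big[r\varrho_l(1-\varrho_{l+1})(u_l^+)^2
+(1-r)(1-\varrho_l)\varrho_{l+1}(u_l^-)^2\Big].
\]
Both $P^0$ and $P^1$ are doubly stochastic, so
\[
(H^1-H^0)u=\sum_lY_l\big(ru_l^++(1-r)u_l^-\big),\qquad
Y_l=\sum_{z,z'}(P^1-P^0)_{zz'}\,\eta_{(z,l)}\eta_{(z',l+1)} .
\]

Condition on the particle numbers of the planes. Plane $l$ then has covariance
matrix $\frac A{A-1}\varrho_l(1-\varrho_l)(1-P^0)$. The matrix $P^1-P^0$ is a
projection of rank $k$ that annihilates the constants. Hence the $Y_l$ are
conditionally centered and orthogonal, with conditional variance at most
$4k\varrho_l(1-\varrho_l)\varrho_{l+1}(1-\varrho_{l+1})$. It follows that
\[
\langle u,H^1u\rangle=\langle u,H^0u\rangle,\qquad
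\|(H^1-H^0)u\|^2\le\frac{8k}A\langle u,H^0u\rangle .
\]
By Lemma~\ref{lem:path},
$\langle f,H^1f\rangle\le C\delta^2R^2\cE_\Lambda(f)\le C\delta^2$. Therefore
\[
\|\Pi f\|^2=\langle f,H^1u\rangle-\langle f,(H^1-H^0)u\rangle
\le C\big(\delta+\sqrt{k/A}\big)\|\Pi f\| .
\]
Letting $R\to\infty$ and then $\delta\to0$ completes the proof of \eqref{two}.
\end{proof}

\section{Results on the constant $D$}\label{sec:D}

This section proves Theorem~\ref{thm:D}. The measure is $\Pm_\mu$, and no
constant depends on $q$ or $\mu$.

\subsection{Lower bounds}

Consider the formal sum $f=\sum_x(p\cdot x)\eta_x+\sum_z\tau_zg$, whose
differences are well defined. Apply Lemma~\ref{lem:star} to the sites $(0,l)$,
$l\in\Z$, and their lower neighbors. The bonds of these stars represent each
class modulo $\T$ exactly once. For $x,x'$ in plane $l$, the term
$U=\emptyset$ in \eqref{four} gives
$\cS_{xx'}(f)\ge\sigma_l^2(p\cdot(x-x'))^2$, because the contributions of $g$
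cancel by translation invariance. With \eqref{iso} we get
$\|\omega^p+\mathrm dg\|^2\ge r\sigma^2|p|^2$. Thus $D\ge r$.

Now let $f$ be a local function of the spins in $\Gamma_R\times\Z$, and put
$\varphi(x)=\sigma_x\|\partial_xf\|$. By \eqref{four} and the triangle
inequality, $(\varphi(x)-\varphi(x'))^2\le\cS_{xx'}(f)$ for $x,x'$ in one
plane. The function $\varphi$ vanishes outside the cylinder.
Lemma~\ref{lem:star} and the discrete Dirichlet Poincar\'e inequality in each
plane give
\[
\cE(f)\ge\frac rd\sum_l\sum_{\{z,z'\}:\,z\sim z'}
\big(\varphi(z,l)-\varphi(z',l)\big)^2
\ge\frac{cr}{R^2}\sum_x\varphi(x)^2\ge\frac{cr}{R^2}\Var f .
\]
This is the lower bound in \eqref{unif}.

\subsection{Comparison with the phase Ansatz}

By \eqref{kappa}, $\sum_l\kappa_l=q^2/(1-q^4)\le\sigma^2/(1+q^2)$. So $g=0$ in
\eqref{defD} gives the value $D_0$, and $D_0\le1/(1+q^2)$. For
$g=\sum_j(p\cdot e_j)(\eta_0-\rho_0)(\eta_{e_j}-\rho_1)$, a direct computation
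gives
\[
\langle\omega^p,\mathrm dg\rangle=\kappa_0(\rho_1-\rho_0)|p|^2\ne0
\qquad(p\neq0).
\]
Thus $\omega^p$ is not orthogonal to $\cP$, and $D<D_0$.

\subsection{The upper bound of order $q^2$}

Let $j=\lfloor\mu\rfloor$, so that $\rho_l\ge\frac12$ for $l\le j$ and
$\rho_l\le\frac12$ for $l>j$. Then $\kappa_l\le2r\sigma_l^2$ for $l>j$, and
$\kappa_l\le2r\sigma_{l+1}^2$ for $l<j$. Hence
\[
\sum_{l\ne j}\kappa_l\le2r\sigma^2,\qquad\kappa_j\le r,\qquad
(1-\rho_j)+\rho_{j+1}\le2\sigma^2 .
\]
So only the bonds between planes $j$ and $j+1$ can cost more than order
$r\sigma^2$, and we correct the trial function there. For a function $\phi$ on
the sites, put
\[
f=\sum_x\phi(x)\eta_x-\sum_{(x,y):\,l(x)=j}
\big(\phi(y)-\phi(x)\big)(1-\eta_x)\eta_y ,
\]
where the second sum runs over bonds. If $\phi$ changes by at most $s$ across
each bond, then $|\nabla_bf|\le C_ds$ for every $b$.

Let $b=(x,y)$ with $l(x)=j$. Then $\nabla_bf=0$ unless another lower neighbor
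of $y$ is empty or another upper neighbor of $x$ is occupied. This event has
probability at most $2(d-1)\sigma^2$. Therefore the energy per stick is at most
$C_dr\sigma^2s^2$. The choice $\phi(x)=p\cdot x$ is of the form allowed in
\eqref{defD}, and it gives $D\le C_dr$.

Finally, take $\phi(x)=\psi(x_\perp/R)$ with a fixed nonzero
$\psi\in C_c^\infty(\Omega)$. For $R\ge R_0(\Omega)$, the function $f$ depends
only on the spins in $\Gamma_R\times\Z$, and
$\cE(f)\le Cr\sigma^2R^{m-2}$. Since $\E\partial_xf=\phi(x)+O(1/R)$,
\[
\Var f\ge\sum_x\sigma_x^2(\E\partial_xf)^2\ge c\,\sigma^2R^m .
\]
We make $f$ local by restricting its first sum to $|l(x)|\le h$. As
$h\to\infty$, the variance and the energy converge to those above, because
$\sigma_l^2$ and $\kappa_l$ are summable. This proves the upper bound in
\eqref{unif} and completes the proof of Theorem~\ref{thm:D}.\qed

\end{document}
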